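\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\Fxv}{\F[\ve x]}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Alon's Nullstellensatz for arbitrary multisets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\footnotetext{\noindent{\em Mathematics Subject Classification (MSC2020):}
05E40, 13P10, 14M05.}

\begin{abstract}
K\'os and R\'onyai extended Alon's Nullstellensatz, and the nonvanishing
theorem derived from it, to Cartesian products of multisets. We strengthen
both results. First we drop the product structure and let every point carry
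its own pattern of vanishing derivatives. We prove that the Nullstellensatz
holds for such a multiset if and only if it meets no cube in a nontrivial
centrally symmetric set. Up to extension of the field, these multisets give
all zero-dimensional ideals whose standard monomials do not depend on the term
order. Next we extend the nonvanishing theorem from one point to any number of
points. This yields a sharp bound on the whole distribution of the
multiplicities of a polynomial on a grid, in terms of its leading monomial for
any term order. We give applications to Schwartz--Zippel type bounds and to
hyperplane coverings, and we classify the arithmetically Cohen--Macaulay
zero-dimensional subschemes of $(\mathbb P^1)^n$.
\end{abstract}

\section{Introduction}

Alon's combinatorial Nullstellensatz \cite{Alon} has two parts: a description,
with degree bounds, of the polynomials that vanish on a finite grid, and a
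nonvanishing criterion. K\'os and R\'onyai \cite[Theorems 1 and 6]{KR} proved
both for products of multisets. Versions for other special patterns of
multiplicities were given by Ball and Serra \cite{BS}, Geil and
Mart\'inez-Pe\~nas \cite{GM}, Xu, Kan and Han \cite{XKH}, and Aichinger,
Schmitt and Zhan \cite{ASZ}. Here we determine all patterns for which the
first part is true, and we replace the second part by an inequality that
controls many points at once.

\medskip

We begin with notation. Let $\F$ be a field, $\N=\{0,1,\ldots\}$ and
$\Fxv=\F[x_1,\ldots,x_n]$. Inequalities (strict or not), products, quotients
and integer parts of vectors are taken componentwise, and
$|\ve u|=u_1+\dots+u_n$. For $f\in\Fxv$ and $\ve s\in\F^n$ the coefficients
$f_{\ve u}(\ve s)$ are defined by
$$ f(\ve x)=\sum_{\ve u\in\N^n}f_{\ve u}(\ve s)(\ve x-\ve s)^{\ve u}. $$

Put $\Omega=\F\times\N$. We think of $(s,0),(s,1),\ldots$ as successive copies
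of $s$, and identify $\Omega^n$ with $\F^n\times\N^n$. A {\em multiset in
$\F^n$} is a finite set $A\subset\Omega^n$ such that $(\ve s,\ve u)\in A$ and
$\ve 0\le\ve v\le\ve u$ imply $(\ve s,\ve v)\in A$. Its ideal is
$$ I(A)=\{f\in\Fxv:\ f_{\ve u}(\ve s)=0\text{ for all }(\ve s,\ve u)\in A\}. $$
By the Chinese Remainder Theorem $\dim_\F\Fxv/I(A)=|A|$. Hence, for every term
order, $I(A)$ has exactly $|A|$ standard monomials, that is, monomials which
are not the leading monomial of any member of $I(A)$.

For $n=1$ we get the usual notion: a finite set $S\subseteq\F$ with
multiplicities $m(s)$ corresponds to $\{(s,v):s\in S,\ v<m(s)\}$. A {\em grid}
is a product $M=M_1\times\dots\times M_n$ of nonempty multisets in $\F$, and
its {\em type} is $(|M_1|-1,\ldots,|M_n|-1)$. The ideals studied in \cite{KR}
are those of grids. A {\em cover} of $A$ is a tuple $C=(C_1,\ldots,C_n)$ of
possibly empty multisets in $\F$ such that every $a\in A$ has $a_i\in C_i$ for
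some $i$. Its {\em type} is $(|C_1|,\ldots,|C_n|)$, and we put
$$ g_C(\ve x)=\prod_{i=1}^n\prod_{(s,v)\in C_i}(x_i-s)\in I(A). $$
More generally, a product $p_1(x_1)\cdots p_n(x_n)$ of monic univariate
polynomials will be called {\em split}.

\begin{definition}\label{def:ample}
A {\em cube} is a product $Q=Q_1\times\dots\times Q_n$ of sets with one or two
elements. Its {\em antipodal map} exchanges the two elements in every
two-element factor. A subset $A$ of a Cartesian product is {\em ample} if
there is no cube $Q$ in that product for which $A\cap Q$ is invariant under
the antipodal map and $\emptyset\ne A\cap Q\ne Q$.
\end{definition}

For subsets of $\{0,1\}^n$ this is the total asymmetry by which Lawrence
\cite{Law} characterized lopsided sets. For general finite products it agrees,
through Lawrence's theorem, with the ampleness of Chepoi and Maat
\cite[Theorems 1 and 3]{CM}. We apply it in the product $\Omega^n$. Our first
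result gives the exact range of the Nullstellensatz.

\begin{theorem}\label{nullstellensatz}
For a multiset $A$ in $\F^n$ the following are equivalent.
\begin{itemize}
\item[(a)] $A$ is ample.
\item[(b)] For every $\ve t\in\N^n$, either $A$ contains a grid of type
$\ve t$ or $A$ has a cover of type $\ve t$.
\item[(c)] Every $f\in I(A)$ is a sum $\sum_jh_jg_j$, where the $g_j\in I(A)$
are split and $\deg h_j\le\deg f-\deg g_j$.
\item[(d)] The standard monomials of $I(A)$ are the same for all term orders.
\end{itemize}
If these hold, then the polynomials $g_C$, where $C$ runs over the covers of
minimal type, form the reduced Gr\"obner basis of $I(A)$ for every term order.
Moreover, every $f\in\Fxv$ can be written as
$$ f=r+\sum_Ch_Cg_C,\qquad \deg h_C\le\deg f-\deg g_C, $$
where the exponent of each monomial of $r$ is the type of a grid contained in
$A$. The polynomial $r$ is unique.
\end{theorem}

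\begin{remark}\label{examples}
Suppose that $A$ is a down-set for suitable linear orders on the $n$ factors
$\Omega$. Then $A$ is ample: a nonempty invariant set $A\cap Q$ contains the
least element of $Q$, hence the greatest, hence all of $Q$. Grids are of this
kind, and for them we get Theorem 1 and Corollary 3 of \cite{KR}. So are
punctured grids, the multisets with one fixed down-set of exponents at all
points of $S_1\times\dots\times S_n$ \cite{BS,GM} (order the $(s,v)$ by $v$),
and those defined by powers of the ideal of a grid \cite{XKH} (order by
$\lfloor v/m_i(s)\rfloor$). The ample set $\{000,100,110,111\}$ is not of this
kind. The set $\{00,11\}$ is not ample.
\end{remark}

Vanishing conditions more general than multisets, such as derivatives in
oblique directions, lead to no further examples.

\begin{theorem}\label{ideals}
Let $I$ be any zero-dimensional ideal of $\Fxv$, and let $\overline\F$ be the
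algebraic closure of $\F$. The standard monomials of $I$ are the same for all
term orders if and only if $I\,\overline\F[\ve x]=I(A)$ for an ample multiset
$A$ in $\overline\F^{\,n}$. In that case the reduced Gr\"obner basis of $I$
consists of split polynomials.
\end{theorem}

Property (d) has been studied by several authors. For subsets of $\{0,1\}^n$
it is known to characterize the shattering-extremal, or lopsided, sets; see
M\'esz\'aros and R\'onyai \cite{MR}. Li, Zhang and Dong \cite{LZD} and
M\'esz\'aros \cite{Mes} showed that it can be tested on $n$ term orders.
Sufficient conditions are given in \cite{DHRS}, and, for point sets, in terms
of covers and maximal subgrids in \cite[Section 8]{Rigid}. For sets without
multiplicities the implication (a)$\Rightarrow$(d) can also be obtained by
combining the results on push-downs in \cite{CM} and \cite{Mes}. In the
language of Cohen--Macaulay schemes, two variables were treated in
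\cite{GMR,GV}. For sets without multiplicities Favacchio, Guardo and Migliore
\cite{FGM} settled three variables, and obtained split generators in any
dimension. We return to this in Section~\ref{sec:acm}.

\medskip

We turn to the nonvanishing theorem. For a grid $M$ let $d_i=|M_i|$, let
$m_i(s)$ be the multiplicity of $s$ in $M_i$, and put
$\ve d=(d_1,\ldots,d_n)$ and $m(\ve s)=(m_1(s_1),\ldots,m_n(s_n))$. We call a
monomial $\ve x^{\ve t}$ of $f$ {\em $k$-maximal} if, for any monomials
$\ve x^{\ve w^1},\ldots,\ve x^{\ve w^k}$ of $f$, not necessarily distinct,
\begin{equation}\label{kmax}
\ve w^1+\dots+\ve w^k\ge k\ve t\quad\text{implies}\quad
\ve w^1=\dots=\ve w^k=\ve t.
\end{equation}
A monomial of degree $\deg f$ is $1$-maximal. The leading monomial of $f$ for
any term order is $k$-maximal for every $k$.

\begin{theorem}\label{nonvanish}
Let $M$ be a grid, let $\ve x^{\ve t}$ be a $k$-maximal monomial of
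$f\in\Fxv$, and let $\ve r^1,\ldots,\ve r^k<\ve d$ be distinct vectors of
$\N^n$. Then there are distinct elements
$(\ve s^1,\ve v^1),\ldots,(\ve s^k,\ve v^k)$ of $M$ and vectors
$\ve u^1,\ldots,\ve u^k\in\N^n$ such that $f_{\ve u^l}(\ve s^l)\ne0$ for every
$l$, and
$$ \sum_{l=1}^k\left\lfloor\frac{\ve u^l+\ve v^l}{m(\ve s^l)}\right\rfloor
\le\sum_{l=1}^k\left\lfloor\frac{\ve t+\ve r^l}{\ve d}\right\rfloor $$
in each of the $n$ components.
\end{theorem}

If $k=1$, $\ve r^1=\ve 0$ and $\ve t<\ve d$, then the right-hand side is
$\ve 0$, so $\ve u^1<m(\ve s^1)$ and $f\notin I(M)$. This is Theorem 6 of
\cite{KR}, under the weaker hypothesis on $\ve x^{\ve t}$ introduced by
Laso\'n \cite{Las}. To see what larger $k$ give, put
$$ \mu_f(\ve s,\ve v)=\min_{\ve u:\,f_{\ve u}(\ve s)\ne0}\ \sum_{i=1}^n
\left\lfloor\frac{u_i+v_i}{m_i(s_i)}\right\rfloor,\qquad
\nu_{\ve t}(\ve r)=\sum_{i=1}^n\left\lfloor\frac{t_i+r_i}{d_i}\right\rfloor. $$
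When all the $m_i(s)$ are $1$, the number $\mu_f(\ve s,\ve 0)$ is the usual
multiplicity $\mult(f,\ve s)$.

\begin{corollary}\label{concave}
Let $\ve x^{\ve t}$ be the leading monomial of $f\neq 0$ for some term order.
Then
$$ \sum_{(\ve s,\ve v)\in M}\varphi\big(\mu_f(\ve s,\ve v)\big)\le
\sum_{\ve 0\le\ve r<\ve d}\varphi\big(\nu_{\ve t}(\ve r)\big) $$
for every nondecreasing concave function $\varphi:\N\to\mathbb R$. For every
$M$ and $\ve t$ there is an $f$ for which equality holds for all $\varphi$.
\end{corollary}

For grids without multiplicities, $\varphi(x)=\min\{x,1\}$ gives the footprint
bound (see \cite{GM}). The choice $\varphi(x)=x$ gives the multiplicity
Schwartz--Zippel lemma of Dvir, Kopparty, Saraf and Sudan \cite{DKSS}, whose
form in terms of the leading monomial is proved in \cite{GT,BCPS} for
lexicographic orders.

\begin{remark}
Neither Theorem~\ref{nonvanish} for general $k$ nor Corollary~\ref{concave} is
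true for every monomial of degree $\deg f$. Over $\mathbb Q$ the polynomial
$x_1^2-x_1x_2+x_2^2-1$ is nonzero at only three points of $\{-1,0,1\}^2$
(cf.\ Rote \cite{Rote}), while $\nu_{(1,1)}$ takes the value $0$ four times.
\end{remark}

The proofs are in Section 2, and they use none of the results quoted above.
Section 3 contains the applications.

\section{Proofs of Theorems~\ref{nullstellensatz}, \ref{ideals},
and~\ref{nonvanish}}

Theorems~\ref{nullstellensatz} and~\ref{ideals} rest on two lemmas, one
combinatorial and one algebraic. We shall also need the case $k=1$ of
Theorem~\ref{nonvanish}, which is proved independently in
Section~\ref{sec:nonvanish}.

\subsection{Boxes in ample sets}

Let $E=E_1\times\dots\times E_n$ be a product of finite nonempty sets, and put
$e_i=|E_i|$. A {\em box} is a product $T_1\times\dots\times T_n$ of nonempty
sets $T_i\subseteq E_i$, and its type is $(|T_1|-1,\ldots,|T_n|-1)$. For
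$A\subseteq E$ the types of the boxes contained in $A$ form a down-set
$\Delta(A)\subset\N^n$. We write $\ve t^*=\ve e-\ve 1-\ve t$. When all $e_i=2$,
the next lemma is due to Lawrence \cite{Law} and to Bollob\'as and Radcliffe
\cite{BR}.

\begin{lemma}\label{boxes}
Let $A\subseteq E$ and $B=E\setminus A$. Then $|\Delta(A)|\le|A|$, and the
following are equivalent:
\begin{itemize}
\item[(i)] $A$ is ample in $E$;
\item[(ii)] for every $\ve 0\le\ve t<\ve e$ we have $\ve t\in\Delta(A)$ or
$\ve t^*\in\Delta(B)$;
\item[(iii)] $|\Delta(A)|=|A|$.
\end{itemize}
\end{lemma}

\begin{proof}
Divide one factor, say $E_1$, into two parts, and let $A=A'\cup A''$ be the
resulting partition. For $\ve v\in\N^{n-1}$ let $h_A(\ve v)$ be the number of
$j$ with $(j,\ve v)\in\Delta(A)$. This is the largest $|T_1|$ such that
$T_1\times T\subseteq A$ for some box $T$ of type $\ve v$, or $0$ if there is
none. Therefore
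\begin{equation}\label{subadd}
h_A(\ve v)\le h_{A'}(\ve v)+h_{A''}(\ve v),
\end{equation}
and $|\Delta(A)|\le|\Delta(A')|+|\Delta(A'')|$. Dividing repeatedly, down to
single points, we get $|\Delta(A)|\le|A|$. We see also that (iii) forces
equality in \eqref{subadd}, and is inherited by the intersection of $A$ with
any box.

(ii)$\Rightarrow$(iii). By (ii), $|\Delta(A)|+|\Delta(B)|\ge|E|=|A|+|B|$. Now
use the inequality just proved for $A$ and for $B$.

(iii)$\Rightarrow$(i). By heredity we may assume that $E$ is a cube and $A$ is
nonempty and invariant; we have to show that $A=E$. Divide a two-element
factor $E_i$. The antipodal map exchanges $A'$ and $A''$, so
$h_A=h_{A'}+h_{A''}$ takes only the values $0$ and $2$. Hence a member of
$\Delta(A)$ stays in $\Delta(A)$ when its $i$th coordinate is raised to $1$.
Starting from $\ve 0\in\Delta(A)$ we reach the type of $E$, and so $A=E$.

(i)$\Rightarrow$(ii). We use induction on $|E|$. The case $|E|=1$ is clear,
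and one-element factors can be discarded, so let all $e_i\ge2$. By induction
(ii) holds inside every box other than $E$. Call $\ve t$ {\em bad} if
$\ve t\notin\Delta(A)$ and $\ve t^*\notin\Delta(B)$, and suppose that a bad
vector exists. Then $\emptyset\ne A\ne E$. We shall show that $E$ is a cube and
$A$ is invariant, contrary to (i).

{\em Step 1.} Let $\ve t=(t_1,\ve v)$ be bad, with $\ve t^*=(t_1^*,\ve v^*)$.
Each slice $x_1=a$ of $E$ contains a box of type $(0,\ve v)$ in $A$ or a box of
type $(0,\ve v^*)$ in $B$. It cannot contain both, as two such boxes would
meet. Let $E_1=P\cup P'$ be the corresponding partition. Suppose that both
parts are nonempty. Then (ii), applied in the boxes $x_1\in P$ and $x_1\in P'$,
gives $(|P|-1,\ve v)\in\Delta(A)$ and $(|P'|-1,\ve v^*)\in\Delta(B)$. Hence
$t_1\ge|P|$ and $t_1^*\ge|P'|$, which contradicts $t_1+t_1^*=e_1-1$. So either
$P=\emptyset$, and then $(0,\ve v)$ is bad, or $P'=\emptyset$, and then
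$(e_1-1,\ve v)$ is bad. Treating the coordinates in turn, we obtain a bad
vector with $t_i\in\{0,e_i-1\}$ for all $i$.

For $K\subseteq\{1,\ldots,n\}$, a {\em $K$-fibre} is a box with $T_i=E_i$ for
$i\in K$ and $|T_i|=1$ otherwise. We have found a partition
$\{1,\ldots,n\}=H\cup L$ such that $A$ contains no $H$-fibre and $B$ contains
no $L$-fibre. We call such a set $H$ bad as well. As $A$ and $B$ are nonempty,
so are $H$ and $L$.

{\em Step 2.} Let $H$ be bad. Regard $E$ as a matrix whose rows are the
$H$-fibres and whose columns are the $L$-fibres. Let $i\in H$ and $a\in E_i$.
Applying (ii) in the box $x_i\ne a$, we find a row all of whose elements in $B$
have $x_i=a$. Call any such row an $(i,a)$-row. In the same way, for $j\in L$
and $c\in E_j$ there is a $(j,c)$-column, all of whose elements in $A$ have
$x_j=c$.

Take any $(j,c)$-column and any $(j,c')$-column with $c\ne c'$, and let
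$(z_i)_{i\in H}$ and $(z'_i)_{i\in H}$ be their fixed coordinates. No row meets
both columns in elements of $A$. An $(i,a)$-row with $a\notin\{z_i,z'_i\}$
would do so. Hence $E_i=\{z_i,z'_i\}$ for every $i\in H$. The same argument
applies with rows and columns interchanged. Thus $E$ is a cube, every
$(j,c)$-column is antipodal to every $(j,c')$-column, and every $(i,a)$-row is
antipodal to every $(i,a')$-row for $a\ne a'$. In particular all these rows and
columns are unique.

An $(H\setminus\{i\})$-fibre contained in $A$ is the same thing as the half
$x_i\ne a$ of an $(i,a)$-row. So $A$ contains exactly two
$(H\setminus\{i\})$-fibres, and they are antipodal. Likewise $B$ contains
exactly two $(L\setminus\{j\})$-fibres, and they are antipodal. Put
$H'=(H\setminus\{i\})\cup\{j\}$. An $H'$-fibre in $A$ would contain two
$(H\setminus\{i\})$-fibres with the same $i$th coordinate, which is impossible.
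The corresponding statement holds for $B$, so $H'$ is bad. It follows that all
sets of size $k=|H|$ are bad.

{\em Step 3.} Let $A_0$ be the union of the $K$-fibres in $A$ with $|K|=k-1$,
and let $B_0$ be the union of the $K$-fibres in $B$ with $|K|=n-k-1$. By Step 2
the set $A_0$ is invariant. Let $F$ be either slice $x_n=c$. For every
$K\subseteq\{1,\ldots,n-1\}$ of size $k-1$, one of the two antipodal $K$-fibres
in $A$ lies in $F$, and similarly for $B$. Hence
$$ |A_0\cap F|+|B_0\cap F|\ge|\Delta(A_0\cap F)|+|\Delta(B_0\cap F)|\ge
\sum_{l\le k-1}\binom{n-1}l+\sum_{l\le n-k-1}\binom{n-1}l=2^{n-1}. $$
Therefore $A_0\cup B_0=E$, and $A=A_0$ is invariant.
\end{proof}

\subsection{Splitting the Gr\"obner basis}

Borrowing a word from \cite{Rigid}, we call an ideal $I$ {\em rigid} if there
is a finite down-set $\Delta\subset\N^n$ with two properties. The monomials
$\ve x^{\ve w}$, $\ve w\in\Delta$, form a basis of $\Fxv/I$; and for each
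$\ve t\notin\Delta$ the ideal contains a (necessarily unique) polynomial
$$ G_{\ve t}=\ve x^{\ve t}-\sum_{\ve w\in\Delta,\ \ve w\le\ve t}
\gamma_{\ve t,\ve w}\,\ve x^{\ve w}. $$
A zero-dimensional ideal is rigid if and only if its standard monomials do not
depend on the term order (cf.\ \cite{LZD,Mes}). Indeed, suppose that they do
not, and subtract from a nonstandard $\ve x^{\ve t}$ its normal form. The
difference has leading monomial $\ve x^{\ve t}$ for every order, and a
lexicographic order with $x_i$ largest shows that its degree in $x_i$ is $t_i$.
Conversely, the standard monomials of a rigid ideal have exponents in $\Delta$,
and there are $|\Delta|$ of them.

If $I$ is rigid and $f=\sum c_{\ve t}\ve x^{\ve t}\in I$, then
\begin{equation}\label{expand}
f=\sum_{\ve t\notin\Delta}c_{\ve t}G_{\ve t},
\end{equation}
since the difference of the two sides lies in $I$ and is supported on $\Delta$.
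Consequently,
\begin{equation}\label{maximal}
\text{a $1$-maximal monomial of a member of $I$ has its exponent outside }
\Delta.
\end{equation}

The next proof starts from the idea of Lazard's structure theorem in two
variables~\cite{Laz}.

\begin{lemma}\label{split}
If $I$ is rigid and $\ve t$ is minimal in $\N^n\setminus\Delta$, then
$G_{\ve t}$ is split.
\end{lemma}

\begin{proof}
Write $x=x_n$ and $\ve y=(x_1,\ldots,x_{n-1})$. For $\ve v\in\N^{n-1}$ let
$k(\ve v)$ be the least $k$ with $(\ve v,k)\notin\Delta$. This is a
nonincreasing function of $\ve v$. Put $F_{\ve v}=G_{(\ve v,k(\ve v))}$. Let
$p_{\ve v}(x)$ be the coefficient of $\ve y^{\ve v}$ in $F_{\ve v}$, and let
$h_{\ve v}(\ve y)$ be the coefficient of $x^{k(\ve v)}$. Then $p_{\ve v}$ is
monic of degree $k(\ve v)$, and $h_{\ve v}$ is $\ve y^{\ve v}$ plus a
combination of its proper divisors.

If $\ve w\le\ve v$, then $p_{\ve v}$ divides $p_{\ve w}$. To see this, write
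$p_{\ve w}=qp_{\ve v}+\rho$ with $\deg\rho<k(\ve v)$. If $\rho\ne0$, then
$\ve y^{\ve v}x^{\deg\rho}$ is a $1$-maximal monomial of
$\ve y^{\ve v-\ve w}F_{\ve w}-qF_{\ve v}$, contrary to \eqref{maximal}.

We claim that
\begin{equation}\label{factor}
F_{\ve v}=p_{\ve v}(x)\,h_{\ve v}(\ve y)\quad\text{for all }\ve v.
\end{equation}
We use induction on $n$, and for fixed $n$ on $|\ve v|$. The cases $n=1$ and
$\ve v=\ve 0$ are trivial. Put $R=F_{\ve v}-p_{\ve v}h_{\ve v}$, so that
$\deg_xR<k(\ve v)$. Among the vectors obtained from $\ve v$ by decreasing one
positive coordinate by $1$, choose $\ve w$ with $k(\ve w)$ smallest, and let
$i$ be that coordinate.

First we show that $\deg_{y_i}R<v_i$. Consider the members of $I$ of degree at
most $v_i$ in $y_i$. Their coefficients of $y_i^{v_i}$ form an ideal $J$ in the
other $n-1$ variables. This ideal is rigid, its down-set being the slice
$t_i=v_i$ of $\Delta$. Indeed, the required polynomials are the coefficients of
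$y_i^{v_i}$ in the $G_{\ve t}$ with $t_i=v_i$, and the monomials of the slice
are independent modulo $J$ by \eqref{maximal}. Now \eqref{factor} for $J$ says
precisely that the coefficient of $y_i^{v_i}$ in $R$ is zero.

Let $q=p_{\ve w}/p_{\ve v}$, and consider
$$ F=qF_{\ve v}-y_iF_{\ve w}=qR+p_{\ve w}\,(h_{\ve v}-y_ih_{\ve w})\in I. $$
Each monomial $\ve y^{\ve z}x^l$ of $F$ has $\ve z\le\ve v$, $\ve z\ne\ve v$
and $l\le k(\ve w)\le k(\ve z)$, the last inequality by the choice of $\ve w$.
So \eqref{expand} and the induction hypothesis give
$F=\sum c_{\ve z}p_{\ve z}h_{\ve z}$, with constants $c_{\ve z}$, where the sum
is over the $\ve z\le\ve v$, $\ve z\ne\ve v$ with $k(\ve z)=k(\ve w)$. The
coefficient of $x^{k(\ve w)}$ shows that
$h_{\ve v}-y_ih_{\ve w}=\sum c_{\ve z}h_{\ve z}$. Hence
$$ qR=\sum_{\ve z}c_{\ve z}\,(p_{\ve z}-p_{\ve w})\,h_{\ve z}. $$
If $z_i<v_i$, then $\ve z\le\ve w$, so $p_{\ve w}$ divides $p_{\ve z}$. Both
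are monic of the same degree, and the term of $\ve z$ vanishes. If some term
does not vanish, take a maximal $\ve z$ with this property. Then $z_i=v_i$ and
the coefficient of $\ve y^{\ve z}$ in $qR$ is nonzero, which contradicts
$\deg_{y_i}R<v_i$. Thus $qR=0$, and $R=0$ since $q$ is monic. This proves
\eqref{factor}.

A minimal $\ve t\notin\Delta$ has the form $(\ve v,k(\ve v))$, and any variable
can play the role of $x$. So, for every $i$, the polynomial $G_{\ve t}$ is a
monic polynomial in $x_i$ times its own coefficient of $x_i^{t_i}$. Extracting
these coefficients one after another, we see that $G_{\ve t}$ is split.
\end{proof}

\subsection{The Nullstellensatz}

Let $g=\prod p_i(x_i)$ be split, and let $c_i$ be the multiplicity of $s_i$ as
a root of $p_i$. Then $g_{\ve c}(\ve s)\ne0$, and $g_{\ve u}(\ve s)=0$ unless
$\ve u\ge\ve c$. Hence $g\in I(A)$ if and only if the multisets of the roots of
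$p_1,\ldots,p_n$ in $\F$ form a cover of $A$.

\begin{proof}[Proof of Theorem~\ref{nullstellensatz}]
(a)$\Rightarrow$(b). For a finite $T\subset\Omega$ let $\overline T$ be the
multiset in $\F$ that has as many copies of each $s$ as $T$ has. Choose a
finite product $E\subset\Omega^n$ with $A\subseteq E$ and $\ve e>\ve t$, and
apply Lemma~\ref{boxes}(ii). If $A$ contains a box $\prod T_i$ of type $\ve t$,
then it contains the grid $\prod\overline T_i$, because for every
$(s,v)\in\overline T_i$ there is an $(s,v')\in T_i$ with $v'\ge v$.

Otherwise $E\setminus A$ contains a box $\prod(E_i\setminus C_i)$ with
$C_i\subset E_i$ and $|C_i|=t_i$. We claim that
$(\overline C_1,\ldots,\overline C_n)$ is a cover. If $(\ve s,\ve u)\in A$ is
not covered, then each $C_i$ has at most $u_i$ copies of $s_i$, so
$(s_i,v_i)\notin C_i$ for some $v_i\le u_i$. But then $(\ve s,\ve v)\in A$ lies
in the box $\prod(E_i\setminus C_i)$, which is impossible.

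(b)$\Rightarrow$(c) and the final assertions. Let $\Delta$ be the set of the
types of the grids in $A$, a finite down-set. A grid of type $\ve t$ has no
cover of type $\ve t$. So, by (b), the types of the covers of $A$ are exactly
the vectors outside $\Delta$. If $f$ has a monomial $\ve x^{\ve w}$ with
$\ve w\notin\Delta$, choose a cover $C$ of minimal type $\ve t\le\ve w$, and
replace $\ve x^{\ve w}$ by $\ve x^{\ve w}-\ve x^{\ve w-\ve t}g_C$, a combination
of proper divisors of $\ve x^{\ve w}$. This process terminates, and it gives an
expansion with the stated degree bounds.

Let $r\ne0$ be supported on $\Delta$, and let $\ve x^{\ve t}$ be one of its
monomials of highest degree. There is a grid $M\subseteq A$ of type $\ve t$, and
$r\notin I(M)$ by Theorem~\ref{nonvanish} with $k=1$. Thus $r\notin I(A)$. This
proves that the remainder is unique, and that it is zero for $f\in I(A)$, which
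gives (c). It also shows that $\Delta$ gives a basis of $\Fxv/I(A)$. For a
cover $C$ of minimal type $\ve t$, the polynomial $g_C$ has leading monomial
$\ve x^{\ve t}$ for every order, and its other exponents lie in $\Delta$. So
these $g_C$ form the reduced Gr\"obner basis.

(c)$\Rightarrow$(d). Let $\Gamma$ be the set of monomials which are not the
leading monomial of a split member of $I(A)$. It does not depend on the order,
it is closed under taking divisors, and it contains the standard monomials for
every order. A split polynomial has only one monomial of highest degree. So, by
(c), no monomial of highest degree of a nonzero $f\in I(A)$ lies in $\Gamma$.
Hence $\Gamma$ is the set of standard monomials for a degree-compatible order,
and $|\Gamma|=|A|$. This implies (d).

(d)$\Rightarrow$(a). The ideal $I(A)$ is rigid, with $|\Delta|=|A|$. By
Lemma~\ref{split} and the observation before this proof, for every
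$\ve t\notin\Delta$ there is a cover $C$ of type at most $\ve t$. Given a cube
$Q$, choose a finite product $E\supseteq A\cup Q$, and put $B=E\setminus A$. If
$\ve t<\ve e$ and $\ve t\notin\Delta$, then the box $\prod(E_i\setminus C_i)$
lies in $B$, so $\ve t^*\in\Delta(B)$. Hence $|\Delta(B)|\ge|E|-|A|=|B|$, and
$B$ is ample in $E$ by Lemma~\ref{boxes}. Definition~\ref{def:ample} is
symmetric under complementation, so $Q$ does not violate it for $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ideals}]
Standard monomials are not changed by extending the field, so the sufficiency
follows from Theorem~\ref{nullstellensatz}. Suppose conversely that $I$ is
rigid. Its reduced Gr\"obner basis consists of the $G_{\ve t}$ with $\ve t$
minimal outside $\Delta$, and these are split by Lemma~\ref{split}. In the local
ring of a point $\ve s\in\overline\F^{\,n}$ a split polynomial is a unit times
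some $(\ve x-\ve s)^{\ve c}$. Hence the localization $I_{\ve s}$ of
$I\,\overline\F[\ve x]$ is generated by monomials in $\ve x-\ve s$. As $I$ is
zero-dimensional,
$A=\{(\ve s,\ve u):(\ve x-\ve s)^{\ve u}\notin I_{\ve s}\}$ is finite, and so it
is a multiset. The ideals $I(A)$ and $I\,\overline\F[\ve x]$ have the same
localizations, hence they are equal. Finally, $A$ is ample by
Theorem~\ref{nullstellensatz}.
\end{proof}

\begin{remark}
In Lemma~\ref{split} we divided only by monic polynomials. Hence it holds, with
the same definition of rigidity, over every commutative ring, which is the
setting of \cite{XKH}.
\end{remark}

\subsection{The nonvanishing theorem}\label{sec:nonvanish}

We compute one minor of the operator of multiplication by $f$ in two ways: from
the monomials of $f$, and from its expansions at the points of the grid.

\begin{proof}[Proof of Theorem~\ref{nonvanish}]
Put $g_i=\prod_s(x_i-s)^{m_i(s)}$ and $\ve g^{\ve p}=\prod g_i^{p_i}$. For
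$\ve p\in\N^n$ and $\ve 0\le\ve z<\ve d$, the polynomial
$\ve g^{\ve p}\ve x^{\ve z}$ is $\ve x^{\ve d\ve p+\ve z}$ plus a combination of
its proper divisors. So these polynomials form a basis of $\Fxv$. The expansion
of $\ve x^{\ve w}$ in this basis involves only elements with
$\ve d\ve p+\ve z\le\ve w$, and the one with equality has coefficient $1$. Let
$P=\F[y_1,\ldots,y_n]$ act on $\Fxv$ through $y_i\mapsto g_i$. Then $\Fxv$ is a
free $P$-module with basis $\ve x^{\ve z}$, $\ve z<\ve d$. Let $\Phi$ be the
matrix over $P$ of multiplication by $f=\sum c_{\ve w}\ve x^{\ve w}$.

Write $\ve t+\ve r^l=\ve d\ve q^l+\ve z^l$ with $\ve 0\le\ve z^l<\ve d$, and
put $\ve q=\sum_l\ve q^l$. The $\ve z^l$ are distinct. Let $D\in P$ be the minor
of $\Phi$ with rows $\ve z^1,\ldots,\ve z^k$ and columns
$\ve r^1,\ldots,\ve r^k$. When $D$ is fully expanded, each term is a scalar
multiple of some $\ve y^{\ve p^1+\dots+\ve p^k}$. It comes from a permutation
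$\sigma$ and monomials $\ve x^{\ve w^l}$ of $f$ such that
\begin{equation}\label{slack}
\ve d\ve p^l+\ve z^{\sigma(l)}\le\ve w^l+\ve r^l\qquad(l=1,\ldots,k).
\end{equation}
If $\sum\ve p^l=\ve q$, then the sum of these inequalities reads
$k\ve t\le\sum\ve w^l$. By \eqref{kmax} every $\ve w^l$ equals $\ve t$, and
equality holds throughout \eqref{slack}. This forces $\ve p^l=\ve q^l$ and
$\sigma(l)=l$. Hence the coefficient of $\ve y^{\ve q}$ in $D$ is
$c_{\ve t}^k\ne0$.

For $a=(\ve s,\ve v)\in M$ let $J_a$ be the ideal of $P$ generated by the
monomials $\ve y^{\lfloor(\ve u+\ve v)/m(\ve s)\rfloor}$ with
$f_{\ve u}(\ve s)\ne0$. Fix an integer $K>\deg f$ and put
$$ b_a=\prod_{i=1}^n(x_i-s_i)^{v_i}
\left(\frac{g_i(x_i)}{(x_i-s_i)^{m_i(s_i)}}\right)^K. $$
If $f_{\ve u}(\ve s)\ne0$, then $\lfloor(u_i+v_i)/m_i(s_i)\rfloor\le u_i<K$, so
$(\ve x-\ve s)^{\ve u}b_a$ is divisible by
$\ve g^{\lfloor(\ve u+\ve v)/m(\ve s)\rfloor}$. Thus all coordinates of $fb_a$
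lie in $J_a$. Let $\Psi$ be the square matrix whose columns are the coordinate
vectors of the $b_a$. We have shown that column $a$ of $\Phi\Psi$ has its
entries in $J_a$.

The $b_a$ form a basis of $\Fxv/(g_1,\ldots,g_n)$. In one variable this follows
from the Chinese Remainder Theorem, since $b_{(s,v)}$ is a unit times $(x-s)^v$
in the summand belonging to $s$, and zero in the others. The general case is a
tensor product. Hence $\det\Psi$ has nonzero constant term, and $\Psi$ is
invertible over the power series ring $\F[[\ve y]]$. The Cauchy--Binet formula,
applied to $\Phi=(\Phi\Psi)\Psi^{-1}$, shows that $D$ lies in the ideal of
$\F[[\ve y]]$ generated by the products $J_{a^1}\cdots J_{a^k}$ with distinct
$a^1,\ldots,a^k\in M$. These products are monomial ideals, so every monomial of
$D$ lies in one of them. For the monomial $\ve y^{\ve q}$ this is the assertion
of the theorem.
\end{proof}

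\begin{remark}
Suppose that $\deg(g_i-x_i^{d_i})<d_i-\lambda_i$, as for the structured grids of
Nica \cite{Nica} and of \cite{ASZ}. Then the two sides of \eqref{slack} differ
in the $i$th component by $0$ or by more than $\lambda_i$. So it is enough to
require \eqref{kmax} when, for every $i$, the $i$th component of
$\sum\ve w^l-k\ve t$ is $0$ or exceeds $\lambda_i$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{concave}]
Let $N=|M|$. Denote by $\alpha_k$ and $\beta_k$ the sums of the $k$ smallest
among the $N$ values of $\mu_f$ and of $\nu_{\ve t}$, respectively. Adding the
$n$ components in Theorem~\ref{nonvanish}, we get $\alpha_k\le\beta_k$ for all
$k$. Hence for $j\in\N$
$$ \sum_{a\in M}\min\{\mu_f(a),j\}=\min_{0\le k\le N}\big(\alpha_k+(N-k)j\big)
\le\min_{0\le k\le N}\big(\beta_k+(N-k)j\big)
=\sum_{\ve r}\min\{\nu_{\ve t}(\ve r),j\}. $$
On a finite initial segment of $\N$, the function $\varphi$ is a constant plus a
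nonnegative combination of the functions $\min\{x,j\}$. This proves the
inequality.

For sharpness write $t_i=d_iq_i+z_i$ with $0\le z_i<d_i$. Choose a divisor
$p_i=\prod_s(x_i-s)^{c_i(s)}$ of $g_i$ of degree $z_i$, and let
$f=\prod g_i^{q_i}p_i$. Then
$$ \mu_f(\ve s,\ve v)=\sum_{i=1}^n
\left(q_i+\left\lfloor\frac{c_i(s_i)+v_i}{m_i(s_i)}\right\rfloor\right). $$
The $i$th summand is $q_i+1$ for exactly $z_i$ elements of $M_i$, and $q_i$ for
the others. The $i$th summand of $\nu_{\ve t}$ behaves in the same way on
$\{0,\ldots,d_i-1\}$. So $\mu_f$ and $\nu_{\ve t}$ take each value equally
often.
\end{proof}

\section{Applications}

We give one application of each of the three theorems.

\subsection{The Schwartz--Zippel lemma}

\begin{theorem}\label{sz}
Let $S=S_1\times\dots\times S_n\subseteq\F^n$ with $|S_i|=d_i\ge1$, and let
$\ve x^{\ve t}$ be the leading monomial of $f\ne0$ for some term order. Then
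$$ \sum_{\ve s\in S}\mult(f,\ve s)\le|S|\sum_{i=1}^n\frac{t_i}{d_i},\qquad
\big|\{\ve s\in S:\mult(f,\ve s)\ge k\}\big|\le
\sum_{\ve 0\le\ve r<\ve d}\min\Big\{\frac{\nu_{\ve t}(\ve r)}k,1\Big\} $$
for every $k\ge1$. The first inequality also holds when $\ve x^{\ve t}$ is any
monomial of $f$ of degree $\deg f$.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{concave} with $\varphi(x)=x$ and with
$\varphi(x)=\min\{x/k,1\}$, and note that
$\sum_{r=0}^{d-1}\lfloor(t+r)/d\rfloor=t$. For the last statement order the
monomials $\ve x^{\ve w}$ by degree, then by $-\sum w_i/d_i$, then
lexicographically. The leading monomial for this term order minimizes
$\sum w_i/d_i$ among the monomials of $f$ of highest degree.
\end{proof}

For example, let $f=x_1^2x_2^2+x_3(x_1^3+x_2^3)$ and $\ve d=(d,d,2)$. The sum of
the multiplicities is at most $8d$, whereas every lexicographic order gives
$d^2+6d$.

The second inequality may be compared with the footprint bound for
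multiplicities \cite[Corollary 2]{GM}. When only $\ve x^{\ve t}$ is known, that
bound is $\sum_{\ve r}\psi(\nu_{\ve t}(\ve r))$, where
$\psi(j)=1-\binom{n+k-1-j}n\big/\binom{n+k-1}n$ for $j\le k$ and $\psi(j)=1$ for
$j\ge k$. (Write the multiples of $\ve x^{\ve t}$ as
$\ve x^{\ve t+\ve r+\ve d\ve q}$ to count them.) For $n\ge2$ the function $\psi$
is strictly concave on $\{0,\ldots,k\}$. Hence our bound is never larger, and it
is smaller as soon as $0<\nu_{\ve t}(\ve r)<k$ for some $\ve r$.

\subsection{Covering ample multisets}

\begin{theorem}\label{cover}
Let $A$ be an ample multiset in $\F^n$, and let $H_1,\ldots,H_k$ be hyperplanes
that miss a point $\ve p$. Suppose that $\ve s$ lies on more than $|\ve u|$ of
them whenever $(\ve s,\ve u)\in A$. Then $A$ has a cover $C$ with
$\sum|C_i|\le k$ in which no $C_i$ contains a copy of $p_i$.
\end{theorem}

\begin{proof}
The product $f$ of the linear polynomials of the $H_j$ lies in $I(A)$, and
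$f(\ve p)\ne0$. In the expansion $f=\sum h_Cg_C$ of
Theorem~\ref{nullstellensatz} some term is nonzero at $\ve p$. For this term
$g_C(\ve p)\ne0$ and $\deg g_C\le k$.
\end{proof}

Let $M$ be a grid with $m_i(0)=1$ for all $i$, and take
$A=M\setminus\{(\ve 0,\ve 0)\}$, $\ve p=\ve 0$. Then $C_i$ has to contain
$M_i\setminus\{(0,0)\}$, so $k\ge\sum(d_i-1)$. This is the extension of the
Alon--F\"uredi theorem \cite{AF} given in \cite[Theorem 12]{KR}. More generally,
any finitely supported function $m:\F^n\to\N$ defines the multiset
$$ A_m=\{(\ve s,\ve u):|\ve u|<m(\ve s)\}. $$
If $A_m$ is ample and $m(\ve p)=0$, then by Theorem~\ref{cover} the least number
of hyperplanes that miss $\ve p$ and cover each $\ve s$ at least $m(\ve s)$
times is attained by hyperplanes of the form $x_i=c$.

\subsection{Cohen--Macaulay schemes in $(\mathbb P^1)^n$}\label{sec:acm}

A subscheme of $(\mathbb P^1)^n$ is {\em arithmetically Cohen--Macaulay} (ACM)
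if its multihomogeneous coordinate ring is Cohen--Macaulay. For $n=2$ the
zero-dimensional ACM schemes are described in \cite{GMR,GV}. In \cite{FGM} a
criterion by forbidden configurations was proposed for reduced points and all
$n$. As the correction to that paper explains, the criterion is valid for $n=3$
but fails for $n=4$, by an example of Fl\o ystad. His example is a centrally
symmetric set of eight vertices of the $4$-cube. Definition~\ref{def:ample}
supplies the complete list of obstructions.

\begin{theorem}
Let $\F$ be algebraically closed, and let $Z$ be a nonempty zero-dimensional
closed subscheme of $(\mathbb P^1)^n$. Choose coordinates on the factors so that
$Z$ lies in $\F^n$, and let $I\subset\Fxv$ be its ideal. Then $Z$ is ACM if and
only if $I=I(A)$ for an ample multiset $A$. In particular, the fat point scheme
with multiplicities $m(\ve s)$ is ACM if and only if $A_m$ is ample.
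\end{theorem}

\begin{proof}
Let $w_i$ be the variable that homogenizes $x_i$, and let $R$ be the coordinate
ring of $Z$. Then $R/(w_1,\ldots,w_n)=\Fxv/J$, where $J$ is spanned by the
monomials $\ve x^{\ve t}$ such that $I$ contains $\ve x^{\ve t}$ plus a
combination of its proper divisors. Since $I$ contains a nonzero polynomial in
each single variable, $\Fxv/J$ has finite dimension. So $R$ is a finite graded
$\F[\ve w]$-module, minimally generated by $\dim\Fxv/J$ elements. Its rank is
$\dim\Fxv/I$, because inverting the $w_i$ turns $R$ into a Laurent polynomial
ring over $\Fxv/I$.

Now $R$ is Cohen--Macaulay if and only if it is free over $\F[\ve w]$, that is,
if and only if $\dim\Fxv/J=\dim\Fxv/I$. The ideal $J$ is contained in every
initial ideal of $I$, so this equality implies that all initial ideals coincide.
Conversely, if they coincide, then $I$ is rigid and $J$ is its initial ideal.
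Theorem~\ref{ideals} completes the proof.
\end{proof}

\end{document}
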